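\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{nott}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\frz}{\partial_{\rm z}}
\newcommand{\ol}{\overline}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}
\title{AN ELEMENTARY PROOF OF THE\\ BASICNESS CRITERION FOR SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textsl{Mathematics Subject Classification:} 14P10}

\section*{Introduction.}

This note gives a short proof of the main theorem of Acquistapace, Broglia and
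V\'elez [ABV1, 2.8]. The theorem concerns a semialgebraic subset $S$ of a
compact non singular real algebraic surface, either closed or disjoint from its
Zariski boundary. It says that $S$ is basic exactly when, after the boundary has
been resolved, no irreducible component of it has $S$ on just one side along some
arc and on both sides along another. We prove both cases (Theorem 3.2). The same
argument shows that two strict inequalities, or three weak ones, are enough,
which are the Br\"ocker--Scheiderer bounds for these surfaces. The fan criterion
follows at once (4.1).

The proof in [ABV1] separates $S$ from the regions of its complement one at a
time, using the completability theorem of [ABF]. That theorem has a homological
hypothesis. To meet it, the boundary components are doubled by homologous
algebraic curves, obtained from algebraic line bundles, and then M\"obius bands
and triple points have to be examined. The other known approach goes through
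Br\"ocker's fan criterion ([Br], [ABR]) and its geometric refinements ([AR1],
[AR2], [ABV2]; see [AAB] for separation). It works in every dimension, but rests
on the theory of spaces of orderings.

We use none of these results. The point is to treat the whole boundary at once.
After resolution, the hypothesis implies that a local equation of the boundary,
namely $1$, $x$ or $xy$, has constant sign on the set. A partition of unity and
the Weierstrass theorem glue these local equations into one regular function
$f$. The further zeros of $f$ stay away from the closure of the set, so no
homology class has to be controlled. The unwanted part of $\{f>0\}$ touches the
set only at finitely many corners, where $x+y$ cuts it off. The same gluing gives
a second function $g$, and the set is $\{f>0,g>0\}$.

Several ingredients are known. A description by one function vanishing on the
boundary and another vanishing at the corners was given by Bernig [Be] for convex
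polygons, and extended by Averkov [Av, 1.2] and by Averkov and Br\"ocker
[AvB, 1.1]. There the set is basic by assumption, and $f$ is the product of its
given defining functions. Our construction of $g$ is close to [AvB, 2.9].
Gluing coefficients and then approximating them is a classical device. It occurs
in the proof of [ABV1, 2.7], as do the two possible pictures at a crossing.
Lemma 1.5 is the usual parity argument, as in [ABV1, 1.3], and closed sets are
reduced to curves as in [ABV1, 1.4]. What we add is the direct construction of
$f$ without knowing that the set is basic, and the observation that one lemma
(2.2) supplies every function needed.

\section{Review of sign distributions}

Algebraic sets are real algebraic subsets of some $\R^n$, and topological terms
refer to the Euclidean topology. We write $\cR(Z)$ for the ring of regular
functions on $Z$, $\cR(Z)_p$ for its local ring at $p$, and $\J(W)$ for the ideal
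of a subset $W$. A set is \emph{basic open} (resp. \emph{basic closed}) if it has
the form $\{f_1>0,\dots,f_r>0\}$ (resp. $\{f_1\ge0,\dots,f_r\ge0\}$) with all
$f_j$ regular. The irreducible components of a non singular surface are disjoint
and regular functions can be chosen independently on them, so we take all non
singular surfaces to be irreducible.

Besides the Weierstrass approximation theorem, we need three standard facts.

\medskip\noindent
\textbf{(D)} \emph{Clearing denominators.} Let $Y\subset Z$ be algebraic sets and
let $\varphi$ be regular on $Z\setminus Y$. Then some polynomial vanishes on $Y$
and has the sign of $\varphi$ on $Z\setminus Y$. Indeed, write $\varphi=a/b$ with
polynomials $a,b$, where $b$ has no zero on $Z\setminus Y$, and take $abe$, where
$e\ge0$ is a polynomial with zero set $Y$.

\medskip\noindent
\textbf{(R)} \emph{Resolution of curves.} Let $Y$ be an algebraic set of
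dimension $\le1$ in a compact non singular surface $X$. Finitely many blowings-up
of points over $Y$ give a \emph{standard resolution} $\pi:V\to X$. Here $V$ is a
compact non singular surface, $\pi$ is biregular over the complement of a finite
subset of $Y$, and $D=\pi^{-1}(Y)$ is \emph{normal crossing}: its 1-dimensional
irreducible components are non singular and meet transversally, at most two at a
point. Also, for a compact algebraic set $C$ of dimension $\le1$ there are a
compact non singular curve $C'$, possibly empty, and a regular map $\nu:C'\to C$
with finite fibres which is biregular over the complement of a finite set.

\medskip\noindent
\textbf{(L)} \emph{\L ojasiewicz's inequality} [BCR, 2.6.7], needed only for
closed sets. Let $u,v$ be polynomials and $K$ a compact semialgebraic set on
which $v=0$ implies $u=0$. Then $|u|^N\le M|v|$ on $K$ for some $M>0$ and some
integer $N\ge1$. As $u$ is bounded on $K$, we may take $N$ odd.

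\begin{defns}
Let $V$ be a non singular surface, $D\subset V$ an algebraic set of dimension
$\le1$, and $T$ a union of connected components of $V\setminus D$. Let
$A_1,\dots,A_t$ be the remaining components.

(1) The \emph{sign distribution} $\sigma_i$ of $T$ takes the value $1$ on $T$ and
$-1$ on $A_i$. Following [ABV1], an irreducible component $H$ of $D$ is
\emph{positive type changing} for $\sigma_i$ if $H\cap\Reg(D)$ has non empty open
subsets $\Omega_1\subset\ol T\cap\ol{A_i}$ and $\Omega_2\subset\Int(\ol T)$.

(2) An \emph{arc} of $D$ is an open interval in $\Reg(D)$ which is the trace of
$D$ on a small disc and cuts it into two half-discs, the \emph{sides} of the arc.
Each side lies in $T$ or in some $A_i$. The \emph{type} of the arc is the number
of its sides lying in $T$. An irreducible component of $D$ is \emph{mixed} for
$T$ if it contains an arc of type 1 and an arc of type 2.
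\end{defns}

\begin{rmk}
All but finitely many points of $D$ lie on arcs, and shrinking an arc does not
change its type. A point of an arc lies in some $\ol T\cap\ol{A_i}$ exactly when
the type is 1, and in $\Int(\ol T)$ exactly when the type is 2. An isolated point
of $D$ lies in no $\ol T\cap\ol{A_i}$, because a punctured disc is connected. So
a component is mixed if and only if it is positive type changing for some
$\sigma_i$.
\end{rmk}

\begin{nott}
Let $S$ be a semialgebraic set in a compact non singular surface $X$. Its
\emph{Zariski boundary} $Y=\frz S$ is the Zariski closure of
$\ol S\setminus\Int(S)$. It has dimension $\le1$, and $S\setminus Y$ is a union
of connected components of $X\setminus Y$. We denote the sign distributions of
$S\setminus Y$ by $\sigma_i^S$. For a standard resolution $\pi:V\to X$ of $Y$ we
put
$$D=\pi^{-1}(Y),\qquad T=\pi^{-1}(S\setminus Y).$$
\end{nott}

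\begin{rmk}
Since $\pi:V\setminus D\to X\setminus Y$ is biregular, the sign distributions of
$T$ are the $\sigma_i^S\circ\pi$. A 1-dimensional component of $D$ is either
exceptional or the strict transform of a component $H$ of $Y$. In the second case
it is mixed for $T$ if and only if $H$ is mixed for $S\setminus Y$, because arcs
can be shrunk to avoid any finite set.
\end{rmk}

\begin{lem}
Let $V,D,T$ be as in 1.1. Suppose that, outside a proper algebraic subset of $V$,
the set $T$ coincides with $\{f_1>0,\dots,f_r>0\}$, where the $f_j\in\cR(V)$ are
not identically zero. Then no component of $D$ is mixed.
\end{lem}

\begin{proof}
Let $H$ be a 1-dimensional component of $D$. The local ring of $V$ along $H$ is a
discrete valuation ring. Let $h$ be a uniformizer and write $f_j=u_jh^{m_j}$ with
$u_j$ a unit. At all but finitely many points of $H$, the $u_j$ are regular and
non zero, and $h$ is a local coordinate whose zero set is $H$. At such a point
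$f_j$ changes sign across $H$ exactly when $m_j$ is odd. Proper algebraic subsets
of $V$ are nowhere dense. Hence an arc of type 2 in $H$ forces every $m_j$ to be
even, while an arc of type 1 forces some $m_j$ to be odd.
\end{proof}

\section{Basicness and normal crossings}

In this section we prove the converse of 1.5 when $V$ is compact and $D$ is
normal crossing. We begin with the gluing lemma.

\begin{defn}
Let $Z$ be an algebraic set, $I\subset\cR(Z)$ an ideal, $A,B\subset Z$ and
$p\in Z$. Let $w_1,\dots,w_s$ generate $I_p=I\cR(Z)_p$. An element
$\varphi\in I_p$ \emph{$I$-separates $A$ from $B$ at $p$} if, for some $c>0$, we
have in a neighbourhood of $p$
$$\varphi\ge c\sum|w_j|\ \text{ on }A,\qquad
  \varphi\le-c\sum|w_j|\ \text{ on }B.$$
This does not depend on the generators, since any two systems are combinations of
each other with coefficients bounded near $p$.
\end{defn}

\begin{lem}
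Let $Z$ be compact. Suppose that at each $p\in Z$ some $\varphi_p\in I_p$
$I$-separates $A$ from $B$. Then a single $f\in I$ does so at every point. In
particular, outside the zero set of $I$, this $f$ is positive on $A$ and negative
on $B$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_m$ generate $I$ and put $\rho=\sum|h_k|$. After multiplying
$\varphi_p$ by a positive constant, we find an open neighbourhood $N_p$ of $p$ on
which $\varphi_p=\sum_ka_{pk}h_k$ with continuous $a_{pk}$, and such that
$\varphi_p\ge2\rho$ on $A\cap N_p$ and $\varphi_p\le-2\rho$ on $B\cap N_p$. Take
a continuous partition of unity $(\theta_p)$ subordinate to a finite subcover.
The functions $a_k=\sum_p\theta_pa_{pk}$ are continuous on $Z$, and
$$\varphi=\sum_ka_kh_k=\sum_p\theta_p\varphi_p$$
is $\ge2\rho$ on $A$ and $\le-2\rho$ on $B$. By the Weierstrass theorem there are
polynomials $b_k$ with $|b_k-a_k|\le1$ on $Z$. Then $f=\sum b_kh_k$ satisfies
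$|f-\varphi|\le\rho$, so $f\ge\rho$ on $A$ and $f\le-\rho$ on $B$.
\end{proof}

\begin{prop}
Let $V$ be a compact non singular surface, $D\subset V$ normal crossing, and $T$
a union of connected components of $V\setminus D$. If no component of $D$ is
mixed, there are $f,g\in\cR(V)$ with
$$T=\{f>0,\ g>0\}\setminus D.$$
\end{prop}

\begin{proof}
\emph{The local pictures.} Let $W$ be the union of the components of $D$ which
contain an arc of type 1. The characteristic function of $T$ on $V\setminus D$
has the same value on the two sides of any arc not in $W$. So it extends to a
locally constant function on $V\setminus W$ minus a finite set, and then on all
of $V\setminus W$, because a punctured disc is connected. Let $U$ be the set
where this extension equals 1. It is a union of connected components of
$V\setminus W$, and $U\setminus D=T$.

By hypothesis $W$ contains no arc of type 2. So, near a point of $\ol U$ where
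$W$ has one branch, $U$ is exactly one of the two half-discs. Near a point of
$\ol U$ where $W$ has two branches, $U$ contains at least one quadrant and no two
adjacent ones. Hence at each $p\in\ol U$ there are regular parameters $x,y$ and a
generator $w$ of $\J(W)_p$ such that one of the following holds near $p$:
$$\begin{array}{cll}
(0)&w=1,\qquad&U\text{ is the whole neighbourhood};\\
(1)&w=x,&U=\{x>0\};\\
(2)&w=xy,&U=\{xy>0\};\\
(3)&w=xy,&U=\{x>0,\ y>0\}.
\end{array}$$
In case (3) we call $p$ a \emph{corner}. The corners form a finite set
$P\subset W$.

\smallskip
\emph{The function $f$.} In all four cases $w=|w|$ on $U$ near $p$, so $w$
$\J(W)$-separates $U$ from $\emptyset$ at $p$. At a point outside $\ol U$ the
function $0$ does so. By 2.2 some $f\in\J(W)$ does so at every point, and $f>0$
on $U$.

For $p\in\ol U$ write $f=uw$ with $u\in\cR(V)_p$. On $U$ near $p$ we have
$f\ge cw>0$ for some $c>0$, so $u\ge c$ there, and $u(p)>0$ by continuity.
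\emph{Thus $f$ has the sign of $w$ on a whole neighbourhood of $p$.}

\smallskip
\emph{The function $g$.} Put $B=\{f>0\}\setminus U$. By what we have just proved,
$B$ is empty near each point of $\ol U\setminus P$, and $B=\{x<0,\ y<0\}$ near a
corner. At a corner, $\J(P)_p$ is generated by $x,y$, and
$$x+y=|x|+|y|\ \text{ on }U,\qquad x+y=-(|x|+|y|)\ \text{ on }B.$$
So $x+y$ $\J(P)$-separates $U$ from $B$ there. At any other point $\J(P)_p$ is
the unit ideal, and we can use the constant $1$ if $p\in\ol U$ and the constant
$-1$ if $p\notin\ol U$. Since $f$ vanishes on $P$, neither $U$ nor $B$ meets $P$.
So 2.2 gives $g\in\cR(V)$ positive on $U$ and negative on $B$. Therefore
$U=\{f>0,\ g>0\}$.
\end{proof}

\section{The criterion}

The open case of the theorem needs nothing more. For closed sets we need one
further function, to remove superfluous pieces of a curve.

\begin{lem}
Let $X$ be a compact algebraic set, $S\subset X$ a closed semialgebraic set and
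$C\subset X$ an algebraic set of dimension $\le1$. Then some polynomial is $\ge0$
on $S$ and $<0$ on $C\setminus S$.
\end{lem}

\begin{proof}
Put $K=S\cap C$ and take $\nu:C'\to C$ as in (R). Choose a finite set
$P\subset C$ which contains the boundary of $K$ in $C$ and such that $\nu$ is
biregular over $C\setminus P$. Put
$$A=\nu^{-1}(K\setminus P),\qquad B=\nu^{-1}(C\setminus(K\cup P)),\qquad
Q=\ol A\cap\ol B\subset\nu^{-1}(P).$$
Each of the two half-branches of $C'$ at a point lies in $A$ or in $B$. So $A$ is
$\J(Q)$-separated from $B$ by a local parameter of suitable sign at the points of
$Q$, and by $1$ or $-1$ elsewhere. By 2.2 and (D) there is a polynomial $v$ which
is positive on $K\setminus P$, negative on $C\setminus(K\cup P)$ and zero on $P$.

Let $q\ge0$ be a polynomial with zero set $P\cap K$. By (L), $q^N\le Mv$ on $K$
for suitable $M,N$. Hence $u=Mv-q^N$ is $\ge0$ on $K$ and $<0$ on $C\setminus K$.

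Finally let $e\ge0$ be a polynomial with zero set $C$. On the compact set
$S\cap\{u\le0\}$, $e=0$ implies $u=0$. By (L), $|u|^{N'}\le M'e$ on this set,
with $N'$ odd. The polynomial $u^{N'}+M'e$ is as required.
\end{proof}

\begin{thm}
{\rm (See [ABV1, 2.8])} Let $S$ be a semialgebraic subset of a compact non
singular real algebraic surface $X$, and suppose that $S\cap\frz S=\emptyset$
(resp. that $S$ is closed). Let $\pi:V\to X$ be a standard resolution of
$\frz S$. Then $S$ is basic open (resp. basic closed) if and only if, for every
$i$:
\begin{itemize}
\item[(a)] $\frz S$ has no irreducible component which is positive type changing
for $\sigma_i^S$;
\item[(b)] the exceptional divisor of $\pi$ has no irreducible component which is
positive type changing for $\sigma_i^S\circ\pi$.
\end{itemize}
In that case $S$ is given by two strict (resp. three weak) inequalities.
\end{thm}

\begin{proof}
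We use the notation of 1.3. By 1.2 and 1.4, conditions (a) and (b) hold for every
$i$ exactly when no component of $D$ is mixed for $T$.

Suppose that $S$ is basic, defined by $f_1,\dots,f_r$. We may assume that $S$ is
not empty, and then that no $f_j$ is identically zero. Outside $D$ and the zeros
of the $f_j\circ\pi$, the set $T$ coincides with
$\{f_1\circ\pi>0,\dots,f_r\circ\pi>0\}$. By 1.5 no component of $D$ is mixed.

Conversely, suppose that no component is mixed, and take $f,g$ from 2.3. Through
$\pi$ they define regular functions on $X\setminus Y$. By (D) there are
polynomials $F_1,F_2$ vanishing on $Y$ such that, in $X$,
$$S\setminus Y=\{F_1>0,\ F_2>0\}.$$
If $S\cap Y=\emptyset$, this ends the proof.

Let $S$ be closed. We may assume that neither $F_1$ nor $F_2$ vanishes
identically on $X$. This is automatic unless $S\subset Y$, and in that case we
take $F_1=F_2=-e$, where $e\ge0$ has zero set $Y$. Then
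$C=\{F_1F_2=0\}\subset X$ has dimension $\le1$, and
$$S\subset\{F_1\ge0,\ F_2\ge0\}\subset S\cup C.$$
By 3.1 there is a polynomial $F_3$ which is $\ge0$ on $S$ and $<0$ on
$C\setminus S$. Hence $S=\{F_1\ge0,\ F_2\ge0,\ F_3\ge0\}$.
\end{proof}

\begin{rmk}
Conditions (a) and (b) are exactly those of [ABV1]. So the procedure of [ABF]
and [ABV1, \S4] for testing them, which plays no part in the proof, applies
unchanged.
\end{rmk}

\section{Application to fans}

We end by showing how the fan criterion follows. Let $X$ be any irreducible real
algebraic surface, with function field $\K(X)$. A semialgebraic set $S\subset X$
is \emph{generically basic} if it coincides with a basic open set outside a
proper algebraic subset. Let $\tilde S$ be the set of orderings of $\K(X)$ which
satisfy a formula defining $S$.

Take a discrete valuation ring of $\K(X)$ containing $\R$, with uniformizer $h$,
whose residue field is the function field of a curve. Two distinct orderings
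$\tau_1,\tau_2$ of the residue field lift to four orderings of $\K(X)$, given by
$$\alpha_k^{\pm}(uh^m)=(\pm1)^m\tau_k(\ol u)\qquad(k=1,2),$$
where $u$ is a unit with residue class $\ol u$. These four form a \emph{fan
associated to a real prime divisor}.

\begin{cor}
{\rm (See [Br], [AR1] and [ABV1, 3.8])} $S$ is generically basic if and only if
no fan associated to a real prime divisor has exactly three elements in
$\tilde S$. For $X$ and $S$ as in 3.2, the word ``generically'' can be omitted.
\end{cor}

\begin{proof}
The product of the four signs of a non zero function is $1$. So a function
positive in three orderings of the fan is positive in the fourth, which proves
necessity.

Conversely, by resolution of singularities [Hi] there is a proper algebraic
subset $Y\subset X$, containing the boundary of $S$, such that $X\setminus Y$ is
biregularly isomorphic to $V\setminus D$, with $V$ a compact non singular surface
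and $D$ normal crossing. In the situation of 3.2 we take a standard resolution.
Let $T$ correspond to $S\setminus Y$. By 2.3 and (D), or by 3.2, it is enough to
show that no component of $D$ is mixed.

Suppose that $H$ is mixed, and consider the local ring of $V$ along $H$. For
$k=1,2$, let $\tau_k$ be the ordering of $\K(H)$ defined by a half-branch at a
point of an arc of type $k$. Take the finitely many non zero functions in a
formula for $S$. Their signs in $\alpha_k^\pm$ are their signs on the side
$\pm h>0$, near any point of the half-branch close enough to its origin. So
exactly $k$ of the two orderings $\alpha_k^\pm$ lie in $\tilde S$. The fan then
has three elements in $\tilde S$, contrary to the hypothesis.
\end{proof}

\end{document}
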